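\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\KKS}{\mathrm{KKS}}
\newcommand{\Tpoly}{T_{\mathrm{poly}}}
\newcommand{\TTay}{T_{\mathrm{Tay}}}
\newcommand{\Tred}{\mathrm{T}_{\red}}
\newcommand{\tTred}{\tilde{\mathrm{T}}_{\red}}
\newcommand{\ev}{\mathrm{ev}}
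\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\blank}{\,\cdot\,}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\prol}{prol}

\title{The Strong Homotopy Poisson Reduction as a Critical Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Esposito, Kraft and Schnitzer
  that Poisson reduction is induced by a curved $L_\infty$-morphism on
  equivariant multivector fields. We define the morphism by one formula:
  subtract the momentum map, take the critical value in the directions
  of $\g^*\times\g$, and project to the quotient. All
  $L_\infty$-identities, curved and flat, follow from a first order
  Taylor expansion at the critical point. One homotopy then gives the
  quasi-isomorphism statement. Finally, we read off from the formula
  that the morphism reproduces the Marsden--Weinstein and the
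  homological reduction, and we identify it with the original one.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a direct construction of the
$L_\infty$-morphism behind the reduction of Poisson structures. The
interest in this morphism comes from deformation quantization
\cite{BFFLS}. Kontsevich's formality theorem \cite{Kontsevich} passes
from formal Poisson structures to star products by an
$L_\infty$-morphism. To ask whether quantization commutes with
reduction, one would like to have reduction in the same form.

Let a Lie group $G$ act on a manifold $M$, and let $J\colon M\to\g^*$ be
an equivariant map having $0$ as a regular value, with
$C=J^{-1}(0)\neq\emptyset$. Throughout, the action is assumed to be free
on $C$ and proper on an invariant open neighbourhood of $C$, so that
$\pr\colon C\to M_\red=C/G$ is a principal bundle. Marsden--Weinstein
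reduction \cite{MW} turns each invariant Poisson structure with momentum
map $J$ into a Poisson structure on $M_\red$. For star products there is
a homological counterpart \cite{BHW,GW}. Descriptions of Poisson
reduction by graded geometry can be found in \cite{CZ,Carvalho}.

Esposito, Kraft and Schnitzer \cite{EKS} lifted the reduction to the
curved differential graded Lie algebra (DGLA) $T_\g(M)$ of
\emph{equivariant multivector fields}, whose curvature $\lambda$ is the
infinitesimal action. Near $C$ one can identify $M$ with $C\times\g^*$.
Taylor expansion along $C$ then leads to a second Lie algebra
$\TTay(C\times\g^*)$, which contains a canonical linear Poisson
structure $\pi_\KKS$. Their main result consists of the following three
statements, which we prove as Theorems~\ref{thm:quis}, \ref{thm:global}
and~\ref{thm:comparison}.

\begin{nntheorem}
  There is an $L_\infty$-quasi-isomorphism
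  \[
    \tTred\colon
    \big(\TTay(C\times\g^*),[\pi_\KKS-J,\blank],[\blank,\blank]\big)
    \longrightarrow \big(\Tpoly(M_\red),0,[\blank,\blank]\big).
  \]
\end{nntheorem}

\begin{nntheorem}
  Its composition with the Taylor expansion is a curved
  $L_\infty$-morphism
  \[
    \Tred\colon \big(T_\g(M),\lambda,-[J,\blank],[\blank,\blank]\big)
    \longrightarrow \big(\Tpoly(M_\red),0,0,[\blank,\blank]\big).
  \]
  The same holds for formal power series in $\hbar$, with curvature
  $\hbar\lambda$.
\end{nntheorem}

\begin{nntheorem}
  On invariant formal Poisson structures with formal momentum map
  $J+\hbar J'$, both morphisms induce the reduction given by the
  homological perturbation lemma. For $J'=0$ this is the
  Marsden--Weinstein reduction.
\end{nntheorem}

The proof in \cite{EKS} goes through an intermediate DGLA, the Cartan
model. Its inclusion into $\TTay(C\times\g^*)$ is inverted by a
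recursion, for which a contracting homotopy is extended to all symmetric
powers. The inverse is then shown to be compatible with
$[\pi_\KKS,\blank]$ by an induction, and with the curvature by twisting.
The third theorem is obtained by gauging away $J'$. The later work
\cite{EKS2} on polydifferential operators also proceeds by homotopy
transfer and twisting, and we know of no other proof.

We replace all these steps by a formula. Let $\mu$ and $\xi$ be the
coordinates on $\g^*$ and $\g$, and let $\theta=\partial/\partial\mu$.
An element of $\TTay(C\times\g^*)$ is a series $X(\mu,\xi,\theta)$ whose
coefficients are multivector fields on $C$. Viewing an
$L_\infty$-morphism as a formal nonlinear map, we set
\begin{equation}
  \label{eq:intro}
  \tTred(X)=\pr_*\Big(\text{critical value of }\;
  (\mu,\xi)\longmapsto X(\mu,\xi,0)-\langle\mu,\xi\rangle\Big).
\end{equation}
This is an $L_\infty$-morphism because first derivatives vanish at a
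critical point. Since $\pi_\KKS$ vanishes at $\theta=0$, and $\lambda$
is vertical there, one computation covers the flat and the curved case.
For a formal Poisson structure, $\xi$ is a Lagrange multiplier for the
constraint $J+\hbar J'=0$, and this gives the third theorem.

The mechanism behind \eqref{eq:intro} is known in other settings.
Voronov's nonlinear pullbacks \cite{Voronov} are critical values of this
kind. He shows that their derivatives are algebra morphisms and that
they give $L_\infty$-morphisms of homotopy Schouten algebras. In the
Batalin--Vilkovisky formalism, the critical value on a Lagrangian is the
tree-level effective action, which inherits the classical master
equation, see \cite{Mnev,GLL}. Proposition~\ref{prop:key} is a version
of these facts, and we prove it in full. The homotopy in
Theorem~\ref{thm:quis} is the sum of two homotopies that are used
separately in \cite{EKS}. What we add is the observation that the
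reduction morphism is the critical value \eqref{eq:intro}, and the
proofs that result from it. Apart from the Schouten calculus, we rely
only on the existence of principal connections and on the normal form of
$J$ near $C$ from \cite{BHW}. Both are also used in \cite{EKS}.

Section~\ref{sec:Preliminaries} recalls how $L_\infty$-morphisms are
described by nonlinear maps. Section~\ref{sec:Critical} treats critical
values and involves no group action. In Section~\ref{sec:Reduction} we
construct $\tTred$ and prove the first theorem.
Section~\ref{sec:Global} contains the other two, and closes by showing
that our morphism equals the one of \cite{EKS}.

\section{Preliminaries}
\label{sec:Preliminaries}

We work over $\K=\mathbb{R}$ or $\mathbb{C}$ and sum over repeated
indices. A curved DGLA $(\LL,\lambda,\mathrm{d},[\blank,\blank])$
determines a coderivation $Q$ of the symmetric coalgebra $\Sym(\LL[1])$
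with components
\[
  Q_0(1)=-\lambda,\qquad Q_1=-\mathrm{d},\qquad
  Q_2(x\vee y)=-(-1)^{|x|}[x,y],
\]
where $|x|$ is the degree in $\LL[1]$. Let $\LL'$ be a second curved
DGLA. A sequence $F$ of degree zero maps
$F_n\colon\Sym^n(\LL[1])\to\LL'[1]$, $n\geq1$, determines a coalgebra
morphism $\hat F$ with $\hat F(1)=1$. It is a (curved)
\emph{$L_\infty$-morphism} if $\hat FQ=Q'\hat F$. When both curvatures
vanish, it is called an \emph{$L_\infty$-quasi-isomorphism} if moreover
$F_1$ is a quasi-isomorphism. These are the conventions of \cite{EKS}.

A \emph{test algebra} is a finite-dimensional graded commutative algebra
$R=\K\oplus\m$ with $\m$ a nilpotent graded ideal. All multilinear maps
are extended over $R$ by the Koszul sign rule. For
$X\in\m\otimes\LL[1]$ of degree zero and $Y\in R\otimes\LL[1]$ we put
\begin{gather*}
  F(X)=\sum_{n\geq1}\frac1{n!}F_n(X^{\vee n}),\qquad
  \D F_X(Y)=\sum_{n\geq0}\frac1{n!}F_{n+1}(Y\vee X^{\vee n}),\\
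  \curv(X)=\lambda+\mathrm{d}X+\tfrac12[X,X].
\end{gather*}
The sums are finite. If $Y$ is homogeneous and we adjoin to $R$ a
variable $\epsilon$ of degree $-|Y|$ with $\epsilon^2=0$, then
\begin{equation}
  \label{eq:derivative}
  F(X+\epsilon Y)=F(X)+\epsilon\,\D F_X(Y).
\end{equation}
One recovers $F_n(x_1\vee\dots\vee x_n)$ by \emph{polarization}: up to a
sign, it is the coefficient of $t_1\cdots t_n$ in $F(\sum_i t_ix_i)$,
where the $t_i$ are variables of degree $-|x_i|$ with $t_i^2=0$. The
following criterion is the usual description of $L_\infty$-morphisms as
maps of formal $Q$-manifolds, compare \cite[Section~4]{Kontsevich}.

\begin{lemma}
  \label{lem:criterion}
  If $\D F_X(\curv(X))=\curv'(F(X))$ for all $R$ and $X$, then $F$ is an
  $L_\infty$-morphism.
\end{lemma}
\begin{proof}
  For $e^X=\sum_n X^{\vee n}/n!$ one has $Qe^X=-\curv(X)\vee e^X$ and
  $\hat Fe^X=e^{F(X)}$. So the hypothesis says that the
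  $\LL'[1]$-component of $\hat FQ-Q'\hat F$ vanishes on every $e^X$. By
  polarization this component is zero. As $\hat FQ-Q'\hat F$ is a
  coderivation along $\hat F$, it is zero as well.
\end{proof}

We write $\XX(N)$ for the Gerstenhaber algebra of multivector fields on
a manifold $N$, with $k$-vector fields in degree $k$, and
$\Tpoly(N)=\XX(N)[1]$. The Schouten bracket is normalized so that
$[V,\blank]$ is the Lie derivative for a vector field $V$, and
\[
  [X,Y]=-(-1)^{(|X|-1)(|Y|-1)}[Y,X],\qquad
  [X,YZ]=[X,Y]Z+(-1)^{(|X|-1)|Y|}Y[X,Z].
\]
Since $\Tpoly(N)[1]=\XX(N)[2]$ is an even shift of $\XX(N)$, the two
spaces have the same Koszul signs.

\section{An Explicit Formula via Critical Values}
\label{sec:Critical}

Let $C$ be any manifold. We consider the graded commutative algebras
\[
  \B=\XX(C),\qquad
  \A=\B[[\mu_1,\dots,\mu_r]][\theta^1,\dots,\theta^r,\xi^1,\dots,\xi^r],
\]
where $\mu_a,\theta^a,\xi^a$ have degrees $0,1,2$, and we set
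$J=\xi^a\mu_a$. Reading $\theta^a$ as the vector field
$\partial/\partial\mu_a$ on $C\times\mathbb{R}^r$, we equip $\A$ with
the $\xi$-linear extension of the Schouten bracket. It contains $\B$ as
a Gerstenhaber subalgebra, and
\begin{equation}
  \label{eq:brackets}
  [\theta^a,\blank]=\partial_{\mu_a},\qquad
  [\mu_a,\blank]=-\partial_{\theta^a},\qquad
  [\xi^a,\blank]=0.
\end{equation}
We denote by $(\theta)$ the ideal generated by the $\theta^a$, and by
$Y|_0\in\B$ the constant term of $Y\in\A$. The even variables are
collected in $z=(\mu,\xi)$.

Let $R$ be a test algebra. A \emph{point} is a tuple
$\bar z=(\bar\mu,\bar\xi)$ of elements of $\m\otimes\B$, with
$\bar\mu_a$ of degree $0$ and $\bar\xi^a$ of degree $2$. Substituting
$z=\bar z$ \emph{and $\theta=0$} defines an algebra morphism
\[
  R\otimes\A\longrightarrow R\otimes\B,\qquad Y\longmapsto Y(\bar z),
\]
which is the identity on $R\otimes\B$. It is defined on power series
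because $\m$ is nilpotent.

\begin{lemma}
  \label{lem:critical}
  For every $X\in\m\otimes\A$ of degree $2$ there is exactly one point
  $\bar z$ at which all derivatives of $X-J$ with respect to $\mu$ and
  $\xi$ vanish.
\end{lemma}
\begin{proof}
  The condition is the fixed point equation
  \begin{equation}
    \label{eq:critical}
    \bar\mu_a=(\partial_{\xi^a}X)(\bar z),\qquad
    \bar\xi^a=(\partial_{\mu_a}X)(\bar z).
  \end{equation}
  Its right-hand side maps points to points. As $X$ has coefficients in
  $\m$, points that agree modulo $\m^k$ have images that agree modulo
  $\m^{k+1}$. So there is at most one fixed point, and iteration from
  $0$ reaches one after finitely many steps.
\end{proof}

\begin{definition}[Critical value]
  With $\bar z$ as in Lemma~\ref{lem:critical}, we write
  $\ev_X(Y)=Y(\bar z)$ and
  \[
    P(X)=\ev_X(X-J)\in\m\otimes\B.
  \]
\end{definition}

The map $P$ has the form considered in Section~\ref{sec:Preliminaries}.
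Indeed, write $X|_{\theta=0}=\sum_\alpha X_\alpha z^\alpha$. The
coefficients $X_\alpha$ are even, so they commute. Iterating
\eqref{eq:critical} with indeterminates in their place shows that
$P(X)=\sum_{n\geq1}p_n$, where $p_n$ is a finite linear combination of
monomials $X_{\alpha_1}\cdots X_{\alpha_n}$ of total degree $2$, with
numerical coefficients independent of $R$ and $X$. Such a monomial is
the value at $(X,\dots,X)$ of the multilinear map
$(Y_1,\dots,Y_n)\mapsto(Y_1)_{\alpha_1}\cdots(Y_n)_{\alpha_n}$. Graded
symmetrization therefore gives degree zero maps
$P_n\colon\Sym^n(\A[2])\to\B[2]$ with
$P(X)=\sum_n\frac1{n!}P_n(X^{\vee n})$. The first two are
\[
  P_1(Y)=Y|_0,\qquad
  P_2(Y\vee Z)=\big(\partial_{\xi^a}Y\,\partial_{\mu_a}Z
  +\partial_{\mu_a}Y\,\partial_{\xi^a}Z\big)\big|_0 .
\]

\begin{proposition}
  \label{prop:key}
  Let $X\in\m\otimes\A$ and $\kappa\in(\theta)$ be of degree $2$, and
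  put $S=X-J+\kappa$. Then
  \[
    \ev_X[S,S]=[P(X),P(X)]
    \qquad\text{and}\qquad
    \D P_X=\ev_X .
  \]
\end{proposition}
\begin{proof}
  The ideal $I=\ker\ev_X$ contains the $\theta^a$ and the components of
  $z-\bar z$. Expand $S$ to first order in these elements. The constant
  term is $P(X)$, and the terms linear in $z-\bar z$ vanish by
  Lemma~\ref{lem:critical}, since $\kappa$ contributes to neither. Thus
  \begin{equation}
    \label{eq:taylor}
    S\equiv P(X)+\theta^ab_a \pmod{I^2}
    \qquad\text{with } b_a\in R\otimes\B.
  \end{equation}
  Only Taylor's formula for polynomials is needed here: if $\m^k=0$,
  then every series of order at least $2k$ in $\mu$ lies in $I^2$, and
  its first derivatives lie in $I$.

  By the Leibniz rule, a bracket with one entry in $I^2$ lies in $I$.
  Also, $\theta^a$ has zero bracket with $R\otimes\B[\theta]$ by
  \eqref{eq:brackets}, so the bracket of $\theta^ab_a$ with an element
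  of $R\otimes\B[\theta]$ lies in $(\theta)\subseteq I$. Hence
  \eqref{eq:taylor} gives $[S,S]\equiv[P(X),P(X)]$ modulo $I$, which is
  the first claim.

  For the second, take $Y$ and $\epsilon$ as in \eqref{eq:derivative}
  and let $\ev'=\ev_{X+\epsilon Y}$. By uniqueness of the critical
  point, $\ev'$ agrees with $\ev_X$ modulo $\epsilon$. So it maps $I$ to
  multiples of $\epsilon$, and $I^2$ to zero. It also annihilates the
  $\theta^a$. Now \eqref{eq:taylor} yields
  \[
    P(X+\epsilon Y)=\ev'(S+\epsilon Y)=P(X)+\epsilon\,\ev_X(Y).
    \qedhere
  \]
\end{proof}

\section{Reduction of Equivariant Multivector Fields}
\label{sec:Reduction}

We return to $G$, $M$, $J$ and $C$ as in the introduction. Let
$e_1,\dots,e_r$ be a basis of $\g$ with $[e_a,e_b]=f_{ab}^ce_c$. The
corresponding linear coordinates are $\xi^a$ on $\g$ and $\mu_a$ on
$\g^*$. We write $\eta_M$ for the fundamental vector field of
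$\eta\in\g$ and abbreviate $v_a=(e_a)_C$, so that
$[v_a,v_b]=-f_{ab}^cv_c$.

\begin{definition}[Equivariant multivector fields, \cite{EKS}]
  With the $\xi^a$ in degree $2$, set
  \[
    T_\g(M)=\big(\XX(M)[\xi^1,\dots,\xi^r]\big)^G[1],
  \]
  with the $\xi$-linear Schouten bracket. It contains
  $\lambda=\xi^a(e_a)_M$ and $J=\xi^aJ_a$.
\end{definition}

The elements of $T_\g(M)$ are the equivariant polynomial maps
$Y\colon\g\to\XX(M)$. Since $Y(\eta)$ is invariant under the flow of
$\eta_M$, the element $\lambda$ is central. Together with $[J,J]=0$,
this makes $(T_\g(M),\lambda,-[J,\blank],[\blank,\blank])$ a curved
DGLA.

\subsection{Expansion along the Constraint Surface}

We use the following form of the equivariant tubular neighbourhood
theorem \cite[Lemma~3]{BHW}. There is an equivariant diffeomorphism from
an invariant open neighbourhood of $C$ in $M$ onto a fibrewise
star-shaped open neighbourhood of $C\times\{0\}$ in $C\times\g^*$, which
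is the identity on $C$ and turns $J$ into the projection to $\g^*$. Here
$G$ acts diagonally, by the coadjoint action on $\g^*$. We fix such a
diffeomorphism.

The group now acts on the algebra $\A$ of Section~\ref{sec:Critical}. It
acts on $\B=\XX(C)$ by push-forward, on the $\mu_a$ as on the basis
$e_a$, and on the $\theta^a$ and the $\xi^a$ as on the dual basis. As in
\cite{EKS}, we set
\[
  \TTay=\TTay(C\times\g^*)=\A^G[1].
\]
Taking Taylor series at $\mu=0$ commutes with products and derivatives,
hence with the Schouten bracket. It is equivariant since $G$ acts
linearly on $\g^*$. We obtain a morphism of graded Lie algebras
$\tau\colon T_\g(M)\to\TTay$. We keep the names $J$ and $\lambda$ for
the images
\[
  J=\xi^a\mu_a,\qquad
  \lambda=\xi^a\big(v_a+f_{ba}^c\mu_c\theta^b\big),
\]
and $\lambda$ is central in $\TTay$ for the same reason as before.
Finally, there is the invariant element
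\[
  \pi_\KKS=\tfrac12f_{ab}^c\mu_c\theta^a\theta^b-\theta^av_a\in(\theta).
\]
By \eqref{eq:brackets} it satisfies, for $Z\in\B$,
\begin{equation}
  \label{eq:kks}
  \begin{gathered}
    {}[\pi_\KKS,\mu_a]=v_a+f_{ba}^c\mu_c\theta^b,\qquad
    [\pi_\KKS,\theta^c]=-\tfrac12f_{ab}^c\theta^a\theta^b,\\
    [\pi_\KKS,Z]=-\theta^a[v_a,Z].
  \end{gathered}
\end{equation}
In particular $[\pi_\KKS,J]=\lambda$. Moreover
$[\pi_\KKS,\pi_\KKS]=0$, which amounts to the Jacobi identity of $\g$
and to $[v_a,v_b]=-f_{ab}^cv_c$. As $\lambda$ is central, we get for all
$s,t\in\K$ a curved DGLA
\[
  \TTay^{s,t}
  =\big(\TTay,\;s\lambda,\;[t\pi_\KKS-J,\blank],\;[\blank,\blank]\big).
\]
The same formula defines $\TTay^{s,t}[[\hbar]]$ for
$s,t\in\K[[\hbar]]$.

\subsection{The Morphism on Taylor Series}

Every invariant multivector field on $C$ is $\pr$-related to a unique
multivector field on $M_\red$. This gives a bracket preserving map
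$\pr_*\colon\B^G\to\XX(M_\red)$. It is computed pointwise by the tangent
map of $\pr$, so it annihilates all invariant elements of the ideal
generated by the $v_a$.

Suppose that $X$ in Lemma~\ref{lem:critical} is invariant, and let
$g\in G$. Then $g\circ\ev_X\circ g^{-1}$ is again the evaluation at a
point. It annihilates the derivatives of $X-J$ with respect to $\mu$ and
$\xi$, because $G$ preserves their linear span. By uniqueness it equals
$\ev_X$. Thus $\ev_X$ is equivariant and $P(X)$ is invariant. By
polarization, the $P_n$ take invariant arguments to $\B^G$, and we may
define
\[
  (\tTred)_n=\pr_*\circ P_n\colon
  \Sym^n(\TTay[1])\longrightarrow\Tpoly(M_\red)[1].
\]
This is the precise meaning of \eqref{eq:intro}.

\begin{proposition}
  \label{prop:morphism}
  For all $s,t\in\K$, the maps $(\tTred)_n$ form an $L_\infty$-morphism
  \[
    \tTred\colon\TTay^{s,t}\longrightarrow
    \big(\Tpoly(M_\red),0,0,[\blank,\blank]\big).
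  \]
  Their $\hbar$-multilinear extensions form an $L_\infty$-morphism
  $\TTay^{s,t}[[\hbar]]\to\Tpoly(M_\red)[[\hbar]]$ for all
  $s,t\in\K[[\hbar]]$.
\end{proposition}
\begin{proof}
  Write $F=\tTred$. Let $X\in\m\otimes\A^G$ be of degree $2$, and put
  $S=X-J+t\pi_\KKS$. Since
  $\frac12[t\pi_\KKS-J,t\pi_\KKS-J]=-t\lambda$, we have
  \[
    \curv(X)=\tfrac12[S,S]+(s+t)\lambda .
  \]
  Proposition~\ref{prop:key} and $\ev_X(\lambda)=\bar\xi^av_a$ give
  \[
    \D F_X(\curv(X))
    =\pr_*\Big(\tfrac12[P(X),P(X)]+(s+t)\,\bar\xi^av_a\Big)
    =\tfrac12[F(X),F(X)],
  \]
  so Lemma~\ref{lem:criterion} applies. The resulting identities for the
  $F_n$ are multilinear in their arguments and affine in $(s,t)$. They
  therefore remain true over $\K[[\hbar]]$.
\end{proof}

\subsection{The Quasi-Isomorphism}

\begin{theorem}
  \label{thm:quis}
  The morphism
  \[
    \tTred\colon\big(\TTay,[\pi_\KKS-J,\blank],[\blank,\blank]\big)
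    \longrightarrow\big(\Tpoly(M_\red),0,[\blank,\blank]\big)
  \]
  is an $L_\infty$-quasi-isomorphism.
\end{theorem}
\begin{proof}
  It is an $L_\infty$-morphism by Proposition~\ref{prop:morphism} with
  $(s,t)=(0,1)$. In particular its linear part $Y\mapsto\pr_*(Y|_0)$ is
  a chain map. We show that this map is onto and that its kernel $K$ is
  acyclic.

  Choose a principal connection $\omega=\omega^a\otimes e_a$ on $C$, and
  let $\B_{\mathrm{hor}}$ be the algebra of horizontal multivector
  fields. The $v_a$ are a frame of the vertical bundle, so
  \[
    \A=\B_{\mathrm{hor}}[[\mu]][v,\theta,\xi],
  \]
  and $\partial_{v_a}$ is the insertion of $\omega^a$. Call the total
  polynomial degree in $\mu,v,\theta,\xi$ the \emph{weight}. It is
  preserved by $G$. The linear part of $\tTred$ annihilates all terms of
  positive weight, and it maps the weight zero part
  $\B_{\mathrm{hor}}^G$ isomorphically onto $\XX(M_\red)$. So it is
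  onto, and $K$ consists of the invariant series with no term of weight
  zero.

  By \eqref{eq:brackets} and \eqref{eq:kks}, the derivation
  $\delta=[\pi_\KKS-J,\blank]$ is a sum $\delta_0+\delta_1$, where
  $\delta_1$ raises the degree in $\theta$ by one and
  $\delta_0=\xi^a\partial_{\theta^a}+v_a\partial_{\mu_a}$. Consider the
  odd derivation
  \[
    h=\theta^a\partial_{\xi^a}+\mu_a\partial_{v_a}.
  \]
  It is equivariant and preserves the weight, so it preserves $K$. On
  generators one sees that the derivation $N=\delta_0h+h\delta_0$ is
  multiplication by the weight. Thus $N$ is invertible on $K$ and
  preserves the degree in $\theta$. In
  \[
    E=\delta h+h\delta=N+(\delta_1h+h\delta_1)
  \]
  the last summand strictly raises the degree in $\theta$, which is at
  most $r$. Hence $N^{-1}(E-N)$ is nilpotent on $K$, and $E$ is
  invertible on $K$. A complex with a null-homotopic automorphism is
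  acyclic.
\end{proof}

\section{The Global Morphism and Formal Poisson Structures}
\label{sec:Global}

\subsection{The Global Morphism}

\begin{theorem}
  \label{thm:global}
  The composition $\Tred=\tTred\circ\tau$ is a curved
  $L_\infty$-morphism
  \[
    \big(T_\g(M),\lambda,-[J,\blank],[\blank,\blank]\big)
    \longrightarrow\big(\Tpoly(M_\red),0,0,[\blank,\blank]\big),
  \]
  and its $\hbar$-multilinear extension is a curved $L_\infty$-morphism
  \[
    \big(T_\g(M)[[\hbar]],\hbar\lambda,-[J,\blank],[\blank,\blank]\big)
    \longrightarrow
    \big(\Tpoly(M_\red)[[\hbar]],0,0,[\blank,\blank]\big).
  \]
\end{theorem}
\begin{proof}
  The map $\tau$ preserves the bracket, $J$ and $\lambda$. So it is a
  morphism of curved DGLAs into $\TTay^{1,0}$, respectively into
  $\TTay^{\hbar,0}[[\hbar]]$. Now apply
  Proposition~\ref{prop:morphism}.
\end{proof}

\subsection{The Reduced Formal Poisson Structure}

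An element of $\hbar T_\g^1(M)[[\hbar]]$ has the form
$X=\hbar(\pi-J')$, with an invariant formal bivector field $\pi$ and an
equivariant $J'=\xi^aJ'_a$. Put $J_\hbar=J+\hbar J'$. The Maurer--Cartan
equation $\hbar\lambda-[J,X]+\frac12[X,X]=0$ splits into
$[\pi,\pi]=0$ and $[\pi,J_\hbar]=\lambda$. It says that $\pi$ is a
formal Poisson structure with formal momentum map $J_\hbar$. Its
reduction via $\Tred$ is the formal Poisson structure $\pi_\red$ given
by
\[
  \hbar\pi_\red=\sum_{n\geq1}\frac1{n!}(\Tred)_n(X^{\vee n}).
\]
The same applies to $\tTred$ and Maurer--Cartan elements $X$ of
$\TTay^{\hbar,0}[[\hbar]]$. In the flat DGLA $\TTay^{0,\hbar}[[\hbar]]$
the pair $(\pi,J_\hbar)$ is represented by $X-\hbar\pi_\KKS$ instead.
This element has the same image as $X$, since $P(X)$ depends only on
$X|_{\theta=0}$. We can thus treat the three cases together by working
with Taylor series.

Let $\prol\colon C^\infty(C)\to C^\infty(C)[[\mu]]$ be the inclusion,
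and let $\iota^*$ be the restriction to $\mu=0$. We denote the brackets
of $\pi$ and $\pi_\red$ by $\{\blank,\blank\}_\hbar$ and
$\{\blank,\blank\}_\red$.

\begin{proposition}
  \label{prop:formal}
  There are unique $\bar\mu_a\in\hbar C^\infty(C)[[\hbar]]$ with
  $J_\hbar|_{\mu=\bar\mu}=0$. For $u,w\in C^\infty(M_\red)$ one has
  \begin{equation}
    \label{eq:reduced}
    \pr^*\{u,w\}_\red
    =\{\prol\pr^*u,\prol\pr^*w\}_\hbar\big|_{\mu=\bar\mu}.
  \end{equation}
\end{proposition}
\begin{proof}
  We apply Section~\ref{sec:Critical} with $R=\K[\hbar]/(\hbar^k)$ for
  every $k$. Here $X-J=\hbar\pi-\xi^aJ_{\hbar,a}$. The first equation in
  \eqref{eq:critical} reads $J_{\hbar,a}|_{\mu=\bar\mu}=0$. It does not
  involve $\bar\xi$, and it has a unique solution by the proof of
  Lemma~\ref{lem:critical}. At the critical point the term
  $\xi^aJ_{\hbar,a}$ vanishes, so
  \[
    \pi_\red=\pr_*\big(\pi|_{\theta=0,\;\mu=\bar\mu}\big).
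  \]
  Now pair both sides with the differentials of $u$ and $w$. The terms
  of $\pi$ in $(\theta)$ do not contribute to the bracket of two
  functions independent of $\mu$, and \eqref{eq:reduced} follows.
\end{proof}

\subsection{Comparison with the Earlier Constructions}

The homological reduction \cite[Appendix~A]{EKS}, modelled on
\cite{BHW,GW}, is defined as follows. In degree zero, the homotopy of
the Koszul complex of $J$ has the components
\[
  (H^af)(c,\mu)=\int_0^1(\partial_{\mu_a}f)(c,t\mu)\,\mathrm{d}t,
  \qquad\text{so that}\qquad
  f=\prol\iota^*f+\mu_aH^af .
\]
Perturbing $J$ to $J_\hbar$ deforms the restriction map to
$\boldsymbol{\iota}^*=\iota^*\circ(\id+\hbar J'_aH^a)^{-1}$. The reduced
bracket of $u$ and $w$ is the function on $M_\red$ with pull-back
\begin{equation}
  \label{eq:hpl}
  \boldsymbol{\iota}^*\{\prol\pr^*u,\prol\pr^*w\}_\hbar .
\end{equation}
These formulas make sense both for smooth functions near $C$ and for
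their Taylor series, and they are compatible with Taylor expansion.

\begin{theorem}
  \label{thm:comparison}
  The reduction of $(\pi,J_\hbar)$ via $\Tred$ or $\tTred$ equals the
  homological reduction \eqref{eq:hpl}. If $J'=0$ and $\pi$ is
  independent of $\hbar$, it is the Marsden--Weinstein reduction of
  $\pi$.
\end{theorem}
\begin{proof}
  By \eqref{eq:reduced} it suffices to show that
  $\boldsymbol{\iota}^*f=f|_{\mu=\bar\mu}$ for all
  $f\in C^\infty(C)[[\mu]][[\hbar]]$. Put
  $\phi=(\id+\hbar J'_aH^a)^{-1}f$. Then
  \[
    f=\phi+\hbar J'_aH^a\phi=\prol\iota^*\phi+J_{\hbar,a}H^a\phi .
  \]
  At $\mu=\bar\mu$ the last term vanishes, and we are left with
  $\iota^*\phi=\boldsymbol{\iota}^*f$. If $J'=0$, then $\bar\mu=0$, and
  \eqref{eq:reduced} is the defining formula of the Marsden--Weinstein
  bracket.
\end{proof}

This completes the proof of the three theorems. We add a
characterization of $\tTred$, which was not needed above.

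\begin{proposition}
  \label{prop:unique}
  The morphism $\tTred$ is the only $L_\infty$-morphism
  $F\colon\TTay^{0,0}\to\Tpoly(M_\red)$ such that
  \begin{enumerate}
  \item[(i)] $F_1(Y)=\pr_*(Y|_0)$,
  \item[(ii)] $F_n$ vanishes if one argument lies in $(\theta)$,
  \item[(iii)] for $n\geq2$, $F_n$ vanishes if no argument depends on
    $\xi$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For $\tTred$, (i) and (ii) hold by construction. If $X$ does not
  depend on $\xi$, then $\bar\mu=0$ by \eqref{eq:critical}. So
  $P(X)=X|_0$ is linear in $X$, which gives (iii).

  Conversely, let $F$ have these properties and let $n\geq2$. We show
  that $F_1,\dots,F_{n-1}$ determine $F_n(Y_1\vee\dots\vee Y_n)$. By
  (ii), (iii) and symmetry we may assume that no $Y_i$ depends on
  $\theta$, and that $Y_1$ is homogeneous of degree $q>0$ in $\xi$. The
  differential $-[J,\blank]=\xi^a\partial_{\theta^a}$ annihilates all
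  $Y_i$ and maps the invariant element
  $Z=q^{-1}\theta^a\partial_{\xi^a}Y_1$ to $Y_1$. Hence the morphism
  equation on $Z\vee Y_2\vee\dots\vee Y_n$ expresses
  $F_n(Y_1\vee\dots\vee Y_n)$ through $F_1,\dots,F_{n-1}$.
\end{proof}

The recursively defined morphism of \cite[Section~4.4]{EKS}, followed by
the projection to $M_\red$, is an $L_\infty$-morphism on $\TTay^{0,0}$,
and properties (i)--(iii) are recorded there. So \eqref{eq:intro} is a
closed formula for the reduction morphism of Esposito, Kraft and
Schnitzer itself.

\end{document}
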